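# Maximal rank for general unions of disjoint linear spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carlini, Catalisano and Geramita conjectured that a general union of pairwise disjoint linear subspaces of $\mathbb P^n$ has the expected Hilbert function. For lines this is the Hartshorne–Hirschowitz theorem. We prove the conjecture in every $\mathbb P^n$ with at most finitely many exceptions. We also prove it without exceptions for subspaces of dimension at most $k$ when $n\ge 5\binom{k+4}{4}$. The proofs use the embedded linear components that appear when linear spaces collide.

## 1. Introduction

We work over an algebraically closed field $K$. Let $S$ be the coordinate ring of $\mathbb P^n$. Put $P_j(e)=\binom{e+j}{j}$, and $P_{-1}(e)=0$ for $e\geq1$. A subscheme $X\subset\mathbb P^n$ has *maximal rank in degree $d$* if $S_d\to H^0(\mathcal O_X(d))$ is injective or surjective.

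**Conjecture** (Carlini–Catalisano–Geramita [7], in characteristic zero). *Let $X\subset \mathbb P^n$ be a general union of linear spaces of dimensions $k_1\ge\dots\ge k_s$, with $k_1+k_2<n$. Then for all $d$,*
$$\dim (S/I_X)_d=\min\Big\{P_n(d),\ \sum_i P_{k_i}(d)\Big\}.$$

**Previous results.** The conjecture is known in the following cases:

- lines and points (Hartshorne–Hirschowitz [9]);
- lines and one plane [7], lines and a few planes (Ballico [4]), and lines and one linear space (Ballico [3]);
- degree $d=2$ (Carlini–Catalisano–Geramita [8, §3]).

For $s$ spaces of dimension $k$, the stationarity lemma of Blomenhofer–Casarotti [6] gives maximal rank when $s$ differs from $P_n(d)/P_k(d)$ by more than about $P_k(d)$. This omits the critical values of $s$. The problem is described as largely open in the recent paper [10], which bounds the regularity of such unions.

**New results.**

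**Theorem A** (any characteristic). *Let $2k<n$, and let $Z\subset\mathbb P^n$ be a closed subscheme, possibly empty, with $k+\dim Z<n$. There is $d_0$ such that, for all $d\ge d_0$, the union of $Z$ with any number of general linear spaces of dimensions at most $k$ has maximal rank in degree $d$.*

**Theorem B** (characteristic zero). *Let $k\ge1$ and $n\ge 2k+2$. A general union of any number of linear spaces of dimensions at most $k$ has maximal rank in every degree $d\ge 1$ with*
$$P_n(d)\ge 12\,P_k(d+1)^3. \tag{1}$$
*It has maximal rank in all degrees if $n\ge5\binom{k+4}{4}$. For $k=2$ it suffices that $n\ge 61$.*

**Corollary C.** *For each $n$, the conjecture holds for all but finitely many $(k_1,\dots,k_s)$. For each $k$, it holds for all but finitely many $(n;k_1,\dots,k_s)$ with $k_1\le k$.*

Theorem A includes the extreme case of $k$-planes in $\mathbb P^{2k+1}$. It is a positive-dimensional counterpart of the asymptotic theorem of Alexander–Hirschowitz [2]. It also proves, in all large degrees, Aladpoosh's conjecture [1] on lines and one multiple linear space. That was known for a double line [1] and, in large degree, for a multiple line in $\mathbb P^3$ [5].

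We do not prove the whole conjecture. The bound $d_0$ is not made explicit, and the finitely many cases left by Corollary C are not decided.

**Method.** The Horace method of [9] cuts an interpolation problem into layers, each of which must be filled exactly. A $k$-plane carries about $d^k$ conditions, so whole planes are too coarse for this.

We take the remedy from Ramkumar [11]. He resolves the collision of two linear spaces according to the rank of their difference. The limits have embedded linear components of any prescribed dimension, and all degenerate to one Borel-fixed ideal. We use such components to move any prescribed number of conditions between layers. Lemma 5.1 uses his Borel-fixed ideal, and Lemmas 5.2 and 5.3 adapt his collisions to planes in a pencil of hyperplanes. The case of an embedded point is the "sundial" of [9, 7].

## 2. Conditions and degenerations

Let $E$ be a graded piece of a polynomial ring, and let $G$ be a connected algebraic group of graded automorphisms. A *condition* is a subspace $W\subset E^*$, and its *size* is $\dim W$. For a homogeneous ideal $J$, write $J^\perp$ for the annihilator of $J\cap E$. We say that $W$ *kills* $J$ if $W\subset J^\perp$. A $j$-plane $V\subset\mathbb P^n$ is identified with the condition $I_V^\perp\subset S_d^*$, of size $P_j(d)$.

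A family $(W_i)$ is *independent* if $\sum g_iW_i$ is direct for some, and hence for general, $g_i\in G$. It is *square* if its total size is $\dim E$. General points can be added to an independent family until it is square, and it stays independent. We use two further standard rules.

**Degeneration.** To prove independence, we may replace one or several conditions by a limit, in the Grassmannian, of direct sums of their translates. When there are several, we call this a *collision*. If $W_\lambda$ kills the ideal $(f_\lambda)$, then its limit as $\lambda\to0$ kills $(f_0)$.

**Horace rule.** Let $0\to E'\xrightarrow{h}E\to E''\to0$ be exact, where $G$ preserves $Kh$. The *trace* of $W$ is $W\cap E''^*$, and its *residual* is its image in $E'^*$. Their sizes add up to the size of $W$. If the traces are independent and the residuals are independent, so is the family. Indeed, general translates make both sums direct, and a relation then vanishes first on $E'$ and next on $E''$.

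If $W$ kills $J$, its trace kills $J+(h)$ and its residual kills $J:h$. When $W=J^\perp$, they equal the corresponding annihilators. When the rule is iterated, we call the successive spaces $E''$ *layers*.

Finally, $P_{p+1}(e)\le(e+1)P_p(e)$. Greedy division therefore gives:

> **(G)** Every integer $0\le r<P_j(e)$ is a sum of at most $j(e+1)$ numbers $P_p(e)$ with $0\le p<j$.

## 3. Proof of Theorem B

In this section the characteristic is zero, $G=\mathrm{GL}_{n+1}$, and $N=P_n(d)$. The next lemma extends to several orbits the stationarity argument of Ådlandsvik, Nenashev and Blomenhofer–Casarotti (see [6]).

**Lemma 3.1.** *Consider finitely many orbits of conditions in $S_d^*$, of sizes $w_l\le\omega$, and put $\Delta=\omega\sum w_l$. Take $n_l$ general members of the $l$-th orbit, with total size $M=\sum n_lw_l$. If $M\le N-\Delta$, their sum is direct. If $M>N+\Delta$, their sum is $S_d^*$.*

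*Proof.* Write $U(\mathbf n)$ for the sum, and let $\mathbf 1=(1,\dots,1)$. We claim that if $U(\mathbf n)$ is not direct, then $U(\mathbf n+\omega\mathbf 1)=S_d^*$.

Some summand $W$ meets the sum of the others. Add one member of each orbit to the latter sum, and repeat this $\omega$ times. The intersection with $W$ cannot grow every time. So for some $\mathbf m\le \mathbf n+\omega\mathbf 1$, the space $B=W\cap U(\mathbf m)$ is nonzero and does not change when a general member of any orbit is added.

Hence $B$ does not change when one summand is exchanged for a general member of its orbit. Exchanging all summands gives $B\subset U'$ for a new general choice $U'$ of $U(\mathbf m)$. Thus $B\subset gU'$ for general $g$, and so for all $g$. Since $S_d^*$ is irreducible, $U'=S_d^*$. This proves the claim.

The first assertion follows because a non-direct sum of total size at most $N$ cannot be $S_d^*$. For the second, discard the orbits with $n_l<\omega$ and apply the claim to $(n_l-\omega)$, whose total size exceeds $N$. ∎

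Assume (1), and put $\sigma=\sum_{j\le k}P_j(d)=P_k(d+1)$ and $t=6\sigma^2$. By adding points or discarding components, we may assume that the total size $M$ satisfies $N\le M<N+P_k(d)$. We must then show that the planes span $S_d^*$. Since $M\ge 2t\sigma$, there are $2t$ planes of the same dimension $j$. Group them in pairs.

Two $j$-planes meeting in a single point $p$ give a condition $C$ of size $2P_j(d)-1$. Let $v$ be a direction at $p$ outside their span. Move one plane off the other by replacing $p$ with $p+\lambda v$. This shows that $C\oplus K\partial_v|_p$ is a limit of two disjoint $j$-planes. As $n\ge 2j+2$, there is a two-dimensional space $T$ of such derivatives with $T\cap C=0$.

Apply Lemma 3.1 with $\omega=2\sigma-1$ to the orbits of planes, together with the orbit of either $C$ or $C\oplus T$. In both cases $\Delta\le(2\sigma-1)(3\sigma-1)=t-5\sigma+1$. We obtain two facts.

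- If the pairs are replaced by general $C_1,\dots,C_t$, the total sum $U$ is direct. Its codimension is $N-M+t\le t$.
- If they are replaced by general $C_i\oplus T_i$, the total sum is $S_d^*$.

Put $U_i=U+T_1+\dots+T_i$. If $T_{i+1}\subset U_i$, then by symmetry every $T_l$ lies in $U_i$, so $U_i=S_d^*$. This tells us only that the chain grows strictly until it is full, and we need to choose a single vector from each $T_i$.

For this, let $r(i)$ be the dimension modulo $U$ of the sum of any $i$ of the $T_l$. By symmetry this is well defined, and by submodularity it is concave. We have $r(0)=0$ and $r(t)=q$, where $q=\operatorname{codim}U\le t$. Being concave and integer-valued, $r$ satisfies $r(i)\ge i$ for $i\le q$.

Rado's theorem states that subspaces admit linearly independent representatives if every $i$ of them span a space of dimension at least $i$. So we can choose one derivative from each of $T_1,\dots,T_q$ to obtain a basis modulo $U$. Choose arbitrary nonzero derivatives from the remaining $T_i$. The result is a degeneration of the original planes that spans $S_d^*$. This proves the first assertion.

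When $d\ge3$ increases by one, the two sides of (1) are multiplied by $1+\frac n{d+1}$ and $(1+\frac k{d+2})^3$. The first factor is at least the second if $n\ge 3k+\frac35k^2+\frac1{25}k^3$. This holds in both stated ranges of $n$, so it suffices to check $d=3$. There (1) reads $\binom{n+3}3\ge12\binom{k+4}4^3$, which also holds in both ranges. Degrees $0$ and $1$ are trivial, and degree $2$ is the result of [8] quoted above. ∎

## 4. The setting for Theorem A

From now on we consider sequences of families, with the ambient dimension fixed. The symbols $o$, $O$, $\asymp$ and the constants $c>0$ are uniform in all other indices, in particular in the layer. A conclusion of independence refers to all but finitely many members of the sequence.

Arguing by contradiction, we may pass to subsequences. A proposition whose hypotheses hold uniformly for all layers applies to all of them at once. Otherwise we could select a sequence of layers violating it.

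### 4.1. The inductive statement

A *box* of dimension $j$ in $S_d^*$ is any condition that, in suitable coordinates, kills $(y_1^{\mu_1},\dots,y_{n-j}^{\mu_{n-j}})$. Its *volume* is $v=\prod\mu_i$, and its *weight* is $v(d+1)^j$. The weight bounds the size. Boxes will record the by-products of collisions.

**Proposition $\mathrm P(n,k)$.** *Let $2k<n$ and $d\to\infty$. Consider a square family of planes and boxes in $S_d^*$. Suppose that all have dimension at most $k$, except possibly one box of dimension at most $n-1-k$. Suppose that the boxes have exponents $O(\log d)$ and total weight $o(d^n)$. Then the family is independent.*

We will deduce this from $\mathrm P(n-2,k-1)$ by filtering forms by their order of vanishing along a linear space of codimension two. First each plane is moved into a hyperplane containing that space (§8). The problem that remains is solved in §6.

### 4.2. Two bundles over $\mathbb P^1$

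Fix $\varepsilon\in\{0,1\}$, and let $R=K[u_0,u_1,x,y_1,\dots,y_m]$. Let $R_{b,e}$ be spanned by the monomials $x^iu^\alpha y^\beta$ with $i+|\beta|=e$ and $|\alpha|=b+\varepsilon i$. Then
$$\dim R_{b,e}=P_m(e)\Big(b+1+\frac{\varepsilon e}{m+1}\Big).$$

For $\varepsilon=0$, these are the forms of bidegree $(b,e)$ on $\mathbb P^1\times\mathbb P^m$. For $\varepsilon=1$, we have $R_{0,d}=S_d$ for $\mathbb P^{m+1}$ with coordinates $xu_0,xu_1,y_1,\dots,y_m$.

Let $G$ be generated by $\mathrm{GL}_2\times\mathrm{GL}_m$ and the substitutions $y_i\mapsto y_i+x\ell(u)$ with $\deg\ell=\varepsilon$. When $\varepsilon=0$, independence refers to the larger group $\mathrm{GL}_2\times \mathrm{GL}_{m+1}$.

We use three kinds of ideals of *dimension* $j$:

| Kind | Ideal $J$ | Size of $J^\perp$ if all $\mu_i=1$ |
|---|---|---|
| vertical | $(u_0^{\mu_0},y_1^{\mu_1},\dots,y_{m-j}^{\mu_{m-j}})$ | $P_j(e)$ |
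| horizontal ($\varepsilon=0$) | $(y_1^{\mu_1},\dots,y_{m-j}^{\mu_{m-j}})$ | $(b+1)P_j(e)$ |
| slanted ($\varepsilon=1$, $j\ge1$) | $(y_1^{\mu_1},\dots,y_{m+1-j}^{\mu_{m+1-j}})$ | $P_j(e)+bP_{j-1}(e)$ |

Up to translation, a *plane* of a given kind is $J^\perp$ with all exponents $1$, and a *box* is any condition killing $J$. The volume $v$ is the product of the exponents. The weight is $v(e+1)^j$ for a vertical box and $v(b+1)(e+1)^j$ for a horizontal box.

Apply the Horace rule with $h=x$. The layer consists of the forms of bidegree $(b,e)$ on $\mathbb P^1\times\mathbb P^{m-1}$. Residuals lie in $R_{b+\varepsilon,e-1}^*$. There are three ways to treat a plane or box of dimension $j$.

**Leaving it alone.** The residual has the same kind, dimension and exponents. A vertical object has a vertical trace of dimension $j-1$. A slanted object has a horizontal trace of dimension $j-2$. A trace of dimension $-1$ is zero when $e>\sum_{i\ge1}(\mu_i-1)$.

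**Placing a vertical object** (with $j<m$ and $\mu_0\le b+1$). Substitute $y_1\mapsto xu_1^\varepsilon+\lambda y_1$ and let $\lambda\to0$. Every monomial of $R_{b,e}$ divisible by $x^{\mu_1}$ is divisible by $u_0^{\mu_0}$ or by $(xu_1^\varepsilon)^{\mu_1}$. So the limit kills $(u_0^{\mu_0},x^{\mu_1},y_2^{\mu_2},\dots)$.

It gives vertical traces of dimension $j$ and volume $v/\mu_1$ in $\mu_1$ consecutive layers, and then disappears. For a plane, the trace is a vertical $j$-plane, so placing increases its size by $P_j(e-1)$.

**Converting a slanted object.** Substitute $y_1\mapsto xu_0+\lambda y_1$ and let $\lambda\to0$. The limit kills $((xu_0)^{\mu_1},y_2^{\mu_2},\dots)$. It gives horizontal traces of dimension $j-1$ and volume $v/\mu_1$ in $\mu_1$ consecutive layers. After that it is vertical, of dimension $j$ and volume $v$.

For a plane, comparing sizes shows that the trace and residual are planes. So converting increases the size of the trace by $(b+1)P_{j-1}(e-1)$.

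### 4.3. Spreading

Suppose that $q$ boxes have the same dimension and exponents, and that each is to be *active* (being placed or converted) for $\mu$ layers. To *spread* them over $\ell$ consecutive layers, form $\max(1,\lfloor\ell/\mu\rfloor)$ blocks of $\mu$ layers. Start the boxes at the beginnings of the blocks, as evenly as possible.

In any layer, the traces of the active boxes then have total volume $O(qv/\ell+v)$. At most $O(qi/\ell+1)$ boxes have finished within the first $i$ layers.

We spread each class of boxes separately. All exponents will be logarithmic in a large parameter, so the number of classes and their volumes are bounded by powers of that logarithm. This makes the rounding terms negligible in every application.

## 5. Collisions

**Lemma 5.1.** *Let $2\kappa<n$, $d\ge2$ and $0\le p<\kappa$. Two $\kappa$-planes in $S_d^*=R_{0,d}^*$ degenerate to a box of dimension $\kappa$ with exponents at most $2$, which is being converted and whose trace has size $2P_{\kappa-1}(d)-P_p(d-1)$.*

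*Proof.* In their span, write the planes as $z_0=\dots=z_\kappa=0$ and $z_0-w_0=\dots=z_\kappa-w_\kappa=0$. The ideal of their union contains all $z_i(z_l-w_l)$, and hence all $z_iw_l-z_lw_i$. In the lexicographic order with $z_0>\dots>z_\kappa>w_0>\dots>w_\kappa$, its initial ideal therefore contains Ramkumar's ideal
$$J=(z_0,\dots,z_\kappa)^2+(z_iw_l)_{i<l}+(\text{equations of the span}).$$
The monomials outside $J$ span $K[w]\oplus\bigoplus_i z_iK[w_0,\dots,w_i]$. There are $2P_\kappa(d)$ of them in degree $d$, so $J^\perp$ is the limit of the pair.

Choose coordinates with $xu_0=z_{p+1}$ and $xu_1=w_0$. The size of the trace is the number of these monomials involving neither variable, namely
$$P_{\kappa-1}(d)+\sum_{i\ne p+1}P_{i-1}(d-1)=2P_{\kappa-1}(d)-P_p(d-1).\qquad∎$$

**Lemma 5.2.** *Let $\varepsilon=0$, $b\ge1$ and $0\le p<\kappa\le m/2$, and take $h=u_0$. Two vertical $\kappa$-planes have a limit whose trace has size $2P_\kappa(e)-P_p(e)$ and whose residual is a vertical $p$-plane over $u_0=0$. The trace degenerates to a box of dimension $\kappa$ with exponents at most $2$.*

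*Proof.* Take $\kappa$-planes $V_1,V_2\subset\mathbb P^m$ meeting in a $p$-plane, with conditions $W_1,W_2$. Put them over $u_0/u_1=0$ and $u_0/u_1=\lambda$. The limit contains
$$\mathrm{ev}_0\otimes(W_1+W_2)\ \oplus\ \mathrm{ev}_0'\otimes(W_1\cap W_2),$$
where $\mathrm{ev}_0'$ is the derivative at $0$. The sizes agree, so this is the limit. Its trace $W_1+W_2$ kills $I_{V_1}I_{V_2}$. Letting $V_2$ tend to $V_1$ gives a condition killing $I_{V_1}^2$. ∎

**Lemma 5.3** (exact adjustment). *Let $1\le\kappa\le m/2$, $e\ge1$ and $2\le g\le b+1$, with $g=2$ or $g\le e/2$. Take $h=x$. For every integer $r\ge0$, one can collide*
$$\nu=O\Big(\frac r{g\,e^{\kappa-1}}+g^2+(\kappa-1)e\Big)$$
*vertical $\kappa$-planes, in groups, so that the total size of their traces increases by exactly $r$. After further degeneration:*

1. *The traces are vertical boxes of dimension $\kappa-1$, with exponents at most $g$ and total volume $O(g\nu)$.*
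2. *The residuals are vertical boxes of dimension $\kappa$ and total volume $O(\nu)$. At most $\nu/g$ of them have $\mu_1=g$ and all other exponents $1$. The rest have exponents at most $2$.*

*Proof.* We first collide one group of $\gamma\le b+1$ planes. Fix $1\le q\le\kappa$ and put $w_1=xu_1^\varepsilon$. Among the $y$'s, choose variables $z_1,\dots,z_q,w_2,\dots,w_q$ and a set $Y$ of $m-\kappa-q$ further variables. For distinct scalars $a_1,\dots,a_\gamma$, consider the $\kappa$-planes
$$V_i:\quad z_l=a_iw_l\ \ (1\le l\le q),\qquad Y=0$$
in the $\mathbb P^m$ with coordinates $w_1,y$. Let $\mathfrak a$ be the ideal of their union.

Put $V_i$ over $u_0=\lambda a_iu_1$. For $\lambda\ne0$ the sum of these conditions is direct, because $\gamma\le b+1$. It kills
$$\mathfrak a,\qquad \prod_i(u_0-\lambda a_iu_1),\qquad xu_0-\lambda u_1^{1-\varepsilon}z_1.$$
So its limit kills $\mathfrak a$, $u_0^\gamma$ and $xu_0$, and the residual kills $\mathfrak a+(u_0)$. The residual also contains the condition of each $V_i$ over $u_0=0$. It is therefore exactly the condition imposed by $\bigcup V_i$ in degree $e-1$.

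Thus the size of the trace has increased by $\gamma P_\kappa(e-1)$ minus the Hilbert function of $\bigcup V_i$ at $e-1$. We use two cases.

- If $\gamma=2$, the planes meet in a $(\kappa-q)$-plane. The increase is $P_{\kappa-q}(e-1)$.
- If $\gamma=g$ and $q=1$, their union is a hypersurface of degree $g$ in a $(\kappa+1)$-plane. The increase is
$$D=\sum_{i=1}^{g-1}(g-i)P_{\kappa-1}(e-i)\asymp g^2e^{\kappa-1}.$$

Use $\lfloor r/D\rfloor$ groups of the second kind. Then use at most $g^2$ pairs with $q=1$, leaving a remainder below $P_{\kappa-1}(e-1)$. By (G), another $O((\kappa-1)e)$ pairs remove it.

Finally, $\mathfrak a$ contains $Y$ and the forms $\prod_i(z_l-a_iw_l)$. Scaling the $z_l$ degenerates these forms to $z_l^\gamma$. The trace becomes a box of volume $\gamma^{q+1}$, and the residual a box of volume $\gamma^q$. ∎

## 6. Vertical families

For $0\le j<m$, put $\xi_j=\dfrac{j}{m(m-j+1)}$.

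**Proposition 6.1.** *Let $b\to\infty$ and $e=O(b)$. Consider a square family of vertical planes and boxes in $R_{b,e}^*$, and put $N=\dim R_{b,e}$. Assume:*

1. *The boxes have total weight $o(N)$, with $\mu_0=O(\log b)$ and all other exponents $O(\log(e+2))$.*
2. *For some $\kappa\le m/2$, the $\kappa$-planes have total size at least $cN$.*
3. *If $\varepsilon=1$, each dimension $j$ of a plane in the family satisfies $j<m$ and $b/(b+e)\ge\xi_j+c$.*

*Then the family is independent.*

*Proof.* If $m=0$ or $e=0$, we are dealing with binary forms. The boxes are independent by Hermite interpolation, since $\sum\mu_0=o(b)$, and the planes are points. Otherwise we induct on $m$.

Iterate the Horace rule with $h=x$, indexing the stages by $f=e,e-1,\dots,1$. Put
$$b_f=b+\varepsilon(e-f),\qquad N_f=\dim R_{b_f,f},\qquad L_f=N_f-N_{f-1}\asymp bf^{m-1}.$$
Let $\theta_jN$ be the total size of the $j$-planes, so that $\sum\theta_j=1-o(1)$. Define $c_j(f)=\theta_jN_f/P_j(f)$. For $j<m$ and $\theta_j>0$,
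$$\frac{c_j(f-1)}{c_j(f)}=\Big(1-\frac{m-j}{f+m}\Big)\Big(1+\frac{\varepsilon m}{(m+1)(b_f+1)+f}\Big)\le1-\frac{c}{f}. \tag{2}$$
For $\varepsilon=1$, the inequality uses assumption 3. Indeed, with $t=b_f/(b_f+f)$ we have $mf/((m+1)b_f+f)=m(1-t)/(1+mt)$. This decreases in $t$ and equals $m-j$ at $t=\xi_j$.

*The other planes.* For $j\neq\kappa$, place planes so that $\lceil c_j(f)\rceil$ of them are present at the start of stage $f$. This is possible by (2). For $j=m$ the function $c_m$ is constant, and nothing is placed. The $j$-planes contribute $(\theta_j+o(1))L_f$ to layer $f$.

*The given boxes.* We may assume that $e$ is constant or tends to infinity. If $e$ is constant, regard every box as a box of dimension $m$ and volume $\mu_0$. Boxes of dimension $m$ have total volume $o(b)$ and are left alone. If $e\to\infty$, spread the placing of the other boxes over the layers $f\ge e/2$. In each layer, the traces of the boxes then have total weight $o(L_f)$, and their exponents satisfy assumption 1.

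*The $\kappa$-planes.* At stage $f$, place as many as fit in the layer. The remaining room is some $r<P_\kappa(f-1)$, which is zero if $\kappa=0$. Otherwise fill it by Lemma 5.3, with $g=\max(2,\lfloor\log f\rfloor)$. Place the resulting residual boxes at the next stage.

Put $U_f=bf^{m-\kappa-1}$. The collisions use
$$\nu=O(f/g+g^2+(\kappa-1)f)=o(U_f)$$
planes, because $f=O(b)$, and $m-\kappa\ge2$ when $\kappa\ge2$. Their traces have weight $O(g\nu f^{\kappa-1})=o(L_f)$.

By Lemma 5.3(2), each residual box either lasts at most two layers, or is one of at most $\nu/g$ boxes giving a trace of volume $1$ for $g$ layers. So the boxes from earlier collisions give traces of total weight $o(L_f)$, and have total remaining size $o(N_f)$.

We check that there are enough $\kappa$-planes. All earlier layers were filled exactly, so the family at stage $f$ is square. It therefore contains $(1+o(1))c_\kappa(f)$ such planes. Since
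$$\theta_\kappa L_f-c_\kappa(f)P_{\kappa-1}(f)=\big(c_\kappa(f)-c_\kappa(f-1)\big)P_\kappa(f-1),$$
the number to be placed is $c_\kappa(f)-c_\kappa(f-1)+o(U_f)\asymp U_f$. This leaves $(1+o(1))c_\kappa(f-1)\asymp fU_f$ planes, which is enough for the collisions.

Each layer is now square and satisfies assumption 1. It satisfies assumption 2 through its $(\kappa-1)$-planes if $\kappa\ge1$, and through its points if $\kappa=0$. So it is independent by induction on $m$. The last residual, at $f=0$, is independent by the base case. ∎

## 7. From $\mathbb P^m$ to $\mathbb P^1\times\mathbb P^m$

**Proposition 7.1.** *Assume $\mathrm P(m,k)$, where $2k<m$. Let $\varepsilon=0$, $e\to\infty$ and $b=O(e)$. Consider a square family of horizontal and vertical planes and boxes in $R_{b,e}^*$. Assume:*

1. *All have dimension at most $k$, except possibly one box of dimension at most $m-1-k$.*
2. *The boxes have exponents $O(\log e)$ and total weight $o((b+1)e^m)$.*
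3. *If $b>0$, then for some $\kappa$ the vertical $\kappa$-planes have total size at least $c(b+1)e^m$.*

*Then the family is independent.*

*Proof.* For $b=0$ this is $\mathrm P(m,k)$. Otherwise iterate the Horace rule with $h=u_0$, using the subgroup preserving $Ku_0$. There are $b+1$ layers, each consisting of the forms of degree $e$ on $\mathbb P^m$. Put $L=P_m(e)$.

A horizontal object gives an object of the same dimension and exponents in every layer. Put the vertical objects over $u_1=0$. Such an object has zero trace while the current degree in $u$ is at least $\mu_0$. To *start* it, degenerate it to the fibre $u_0=0$. It then gives traces of the same dimension and of volume $v/\mu_0$ for at most $\mu_0$ layers.

Spread all vertical objects other than the $\kappa$-planes over the $b+1$ layers. Let $\theta(b+1)L$ be the total size of the vertical $\kappa$-planes. The other objects contribute $(1-\theta+o(1))L$ to each layer, and the boxes in a layer have total weight $o(L)$.

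In each layer but the last, start the least number of $\kappa$-planes that brings the total size to at least $L$. The excess is below $P_\kappa(e)$, and is zero if $\kappa=0$. If $\kappa\ge1$, remove it by (G), applying Lemma 5.2 to $O(e)$ pairs of the planes just started. This is possible because their number is $\asymp e^{m-\kappa}\ge e^2$. The collisions contribute weight $o(L)$ to this layer and size $o(L)$ to the next.

The $\kappa$-planes do not run out. When $i\ge2$ layers remain, the family is square, so their total size is $(\theta+o(1))iL$. The last layer is square automatically. Now $\mathrm P(m,k)$ applies to every layer. ∎

## 8. Proof of $\mathrm P(n,k)$

### 8.1. The case $k=0$

The planes are points, so it suffices to prove that the boxes are independent. We induct on $n$. For $n=1$ this is Hermite interpolation.

For $n\ge2$, the exceptional box kills some $h^\mu$, with $h$ linear and $\mu=O(\log d)$. Iterate the Horace rule with $h$, keeping the other boxes off $h=0$ for the first $\mu$ layers. Then spread them over the next $\lfloor d/2\rfloor$ layers, starting each by the substitution $y_1\mapsto h+\lambda y_1$. Each of these layers receives zero-dimensional boxes of total volume $o(d^{n-1})$, so induction applies.

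### 8.2. Preparations for $k\ge1$

Assume $\mathrm P(n-2,k-1)$. The condition of a $k$-plane is spanned by $P_k(d)$ general points on it. We may therefore replace all but $O(d^k)$ of the points by $k$-planes.

Let $s_j$ be the number of $j$-planes, and put $\theta_j=s_jP_j(d)/P_n(d)$. Pass to a subsequence on which each $\theta_j$ converges. If the limit is zero, regard the $j$-planes as boxes. The remaining dimensions form a nonempty set $\mathcal J\subset\{1,\dots,k\}$. Let $\kappa=\max \mathcal J$.

Take $m=n-1$ and $\varepsilon=1$, and iterate the Horace rule with $h=x$, starting from $S_d=R_{0,d}$. All objects of positive dimension start out slanted. At stage $b$, put
$$e=d-b,\qquad N_b=\dim R_{b,e},\qquad L_b=N_b-N_{b+1}=(b+1)P_{n-2}(e).$$

For $j\in\mathcal J$, define $a_j(0)=s_j$ and
$$c_j(b)=\frac{\theta_jN_b}{P_j(e)},\qquad a_j(b)=\frac{(c_j(b)-s_j)(e+j)}{jb}\quad(b\ge1).$$
Then
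$$s_jP_j(e)+a_j(b)\,bP_{j-1}(e)=\theta_jN_b. \tag{3}$$
So the $j$-planes keep their share $\theta_j$ of the total size if $a_j(b)$ of them are slanted and the others are vertical. Subtracting consecutive instances of (3) gives
$$\begin{aligned}\theta_jL_b&-a_j(b)(b+1)P_{j-2}(e)-(s_j-a_j(b))P_{j-1}(e)\\&=\big(a_j(b)-a_j(b+1)\big)(b+1)P_{j-1}(e-1).\end{aligned} \tag{4}$$

For $b\ge1$, both $c_j(b)/s_j$ and $a_j(b)/s_j$ are polynomials of bounded degree in $t=b/d$. They converge coefficientwise to
$$h_j(t)=(1-t)^{m-j}(1+mt),\qquad \alpha_j(t)=\frac{(1-t)(h_j(t)-1)}{jt}.$$

We have $h_j'(t)=(1-t)^{m-j-1}(j-m(m-j+1)t)$. So $h_j$ is increasing and concave on $[0,\xi_j]$, and decreasing afterwards. It returns to the value $1$ at a unique $t_j\in(\xi_j,1)$. Since $h_{j+1}>h_j$ on $(0,1)$, the $t_j$ increase strictly with $j$.

The function $(h_j-1)/t$ is positive and nonincreasing on $[0,\xi_j]$, by concavity. On $(\xi_j,t_j]$ it is nonnegative and has negative derivative. Hence $\alpha_j'<0$ on $[0,t_j]$.

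Consequently, for a small fixed $\delta>0$,
$$\begin{aligned}a_j(b)-a_j(b+1)&\asymp s_j/d&&\text{for }0\le b\le(t_j+\delta)d,\\ c_j(b)-c_j(b+1)&\asymp s_j/d&&\text{for }(t_j-\delta)d\le b\le(t_\kappa+\delta)d.\end{aligned} \tag{5}$$
For $b=0$, the first estimate follows from (4), because $s_jP_{j-2}(d)/(\theta_jL_0)\to\frac{j(j-1)}{n(n-1)}<1$.

We only use stages $b\le(t_\kappa+\delta)d$, where $e\asymp d$.

### 8.3. The objects other than the $\kappa$-planes

Let $j\in\mathcal J$ with $j<\kappa$. While $a_j(b)\ge0$, arrange that $\lceil a_j(b)\rceil$ of the $j$-planes are slanted at the start of stage $b$, and that the rest are vertical. Afterwards keep no slanted $j$-planes and $\lceil c_j(b)\rceil$ vertical ones. By (5), this can be done by converting and placing. The $j$-planes contribute $(\theta_j+o(1))L_b$ to layer $b$.

Spread the conversion of the boxes of positive dimension over the layers $b\le t_\kappa d/2$, and afterwards leave them alone. A class of $q$ boxes of dimension $j$ and volume $v$ gives traces in layer $b$ of total weight
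$$O\big((b+1)(q/d+1)\,v\,d^{j-1}\big).$$
This bound covers the slanted, active and vertical boxes alike. Since $j\le n-2$, the sum over all classes is $o(L_b)$.

Position each zero-dimensional box so that it kills a power of $xu_0$ and powers of all the $y_i$. Its traces are zero, and it is vertical after $O(\log d)$ stages.

Altogether these objects contribute $(1-\theta_\kappa+o(1))L_b$ to layer $b$.

### 8.4. Converting the $\kappa$-planes

Put
$$U=d^{n-\kappa-1}\asymp s_\kappa/d,\qquad T_b=(b+1)P_{\kappa-1}(e-1).$$
Each conversion adds $T_b$ to the layer, and $L_b\asymp UT_b$. Note that $U\ge d$, and $U\ge d^2$ if $\kappa\ge2$.

Let $A(b)$ be the number of slanted $\kappa$-planes at the start of stage $b$. Let $\rho_bT_b$ be the room left in layer $b$ if all $\kappa$-planes are left alone. A *regular stage* fills the layer as follows.

- If $b=0$, convert $\lceil\rho_0\rceil$ planes. Remove the excess by (G), applying Lemma 5.1 to $O((\kappa-1)d)$ pairs in place of their conversion.
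- If $b\ge1$, convert $\lfloor\rho_b\rfloor$ planes. Fill the remainder $r<T_b$ by applying Lemma 5.3 to vertical $\kappa$-planes, with $g=\max(2,\lfloor\log b\rfloor)$. Leave the residual boxes alone from then on.

The collisions at one stage use $O(b/g+g^2+(\kappa-1)d)=o(U)$ planes, where we take $g=2$ for $b=0$. Their traces have weight $o(L_b)$. The residual boxes from all earlier stages have total volume $o(bU)$, so their traces also have weight $o(L_b)$.

Suppose that the stages before $b$ were regular. Without the collisions, the $\kappa$-planes would have contributed
$$s_\kappa P_\kappa(d)-s_\kappa P_\kappa(e)-A(b)\,bP_{\kappa-1}(e)$$
to the layers before $b$. The collisions change their contribution to each layer $i$ by $o(L_i)$. These layers were filled exactly, so the displayed number equals $(\theta_\kappa+o(1))(N_0-N_b)$. Comparing with (3), and then using (4), we get
$$A(b)=a_\kappa(b)+o(bU),\qquad \rho_b=a_\kappa(b)-a_\kappa(b+1)+o(U)\asymp U. \tag{6}$$

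By (5) and (6), the number of vertical $\kappa$-planes at stage $b\ge1$ is $\asymp bU$. This is enough for the collisions. So a regular stage is possible whenever $A(b)$ exceeds a fixed multiple of $U$.

### 8.5. Ending with a full layer

The conversions must finish exactly at the end of a layer. We arrange this by slowing them slightly over the last few stages.

Let $\eta\to0$ bound the relative errors in §§8.2–8.4. Choose $M\to\infty$ so slowly that
$$M\,(\eta+M/d+1/\log d)\to0.$$
Stop the regular stages at the first $b_1$ with $A(b_1)\le MU$. By (5) and (6), this stage exists, and
$$A(b_1)=(M+O(1))U,\qquad b_1/d=t_\kappa+O(\eta+M/d).$$

Put $\rho=-\alpha_\kappa'(t_\kappa)s_\kappa/d\asymp U$ and $M'=\lfloor A(b_1)/\rho\rfloor+2\asymp M$. Convert the remaining slanted planes over the next $M'$ stages, in portions differing by at most one. Up to rounding, each portion falls short of $\rho$ by between $\rho/M'$ and $2\rho/M'$. At each stage, fill the remaining room $r$ by Lemma 5.3, with $g=\lfloor\log d\rfloor$.

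We show by induction that $0<r\le3\rho T_b/M'$ at each of these stages. Given this bound for the preceding ones, their collisions have used $O(s_\kappa/\log d)+o(MU)$ planes in total. The residual boxes have total volume of the same order. Hence
$$\rho_b=\rho\,\big(1+O(\eta+M/d+1/\log d)\big)=\rho+o(\rho/M'),$$
which gives the bound at the current stage.

By Lemma 5.3(1), the new traces have weight $O(L_b/M)+o(L_b)=o(L_b)$. In all, collisions have used $o(s_\kappa)$ planes.

### 8.6. Conclusion of the induction

Let $\beta=b_1+M'$, so that $\beta/d\to t_\kappa$. Every layer $b<\beta$ is a square family on $\mathbb P^1\times\mathbb P^{n-2}$.

The only objects placed were planes of dimension below $\kappa$. So all members of a layer have dimension at most $k-1$, except possibly one box of dimension at most $n-2-k$. The boxes have exponents $O(\log d)$ and total weight $o(L_b)$. For $b\ge1$, the vertical $(\kappa-1)$-planes have total size $\asymp L_b$. By Proposition 7.1 and $\mathrm P(n-2,k-1)$, every layer is independent.

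The residual family at stage $\beta$ is square and entirely vertical. Its boxes have exponents $O(\log d)$ and total weight $o(d^n)=o(N_\beta)$. Its $\kappa$-planes have total size $(\theta_\kappa+o(1))N_\beta$, and $2\kappa\le m$. Finally, $t_\kappa\ge t_j>\xi_j$ for all $j\in\mathcal J$. By Proposition 6.1 it is independent. The Horace rule now proves $\mathrm P(n,k)$. ∎

## 9. Proofs of Theorem A and Corollary C

*Proof of Theorem A.* Suppose there is a sequence of counterexamples with $d\to\infty$. For large $d$, the condition $I_Z^\perp$ has size $h^0(\mathcal O_Z(d))$.

If $Z$ is nonempty, Noether normalization gives coordinates in which each of $y_1,\dots,y_{n-\dim Z}$ satisfies, modulo $I_Z$, a monic equation over the remaining variables. Scaling the $y_i$ degenerates $I_Z^\perp$ to a box of dimension $\dim Z$ with bounded exponents. Its weight is $o(d^n)$.

If the total size is at most $P_n(d)$, add points to make the family square. Otherwise make it square by keeping $Z$, some of the planes, and a subspace of the condition of one more plane. That subspace is a box of volume $1$.

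In either case, $\mathrm P(n,k)$ says that general translates form a direct sum equal to $S_d^*$. After a common translation, $Z$ is in its given position. The restriction map is therefore surjective in the first case and injective in the second, a contradiction. ∎

*Proof of Corollary C.* The case $s=1$ is trivial. For $s\ge2$, apply Theorem A with $Z$ a $k_1$-plane and $k=k_2$. For fixed $n$ there are finitely many pairs $(k_1,k_2)$, so a single $d_0$ works for all of them.

If $s\ge P_n(d_0)$, then $X$ contains $P_n(d_0)$ general points, so no nonzero form of degree at most $d_0$ vanishes on it. Hence $X$ has maximal rank in every degree. Only finitely many dimension vectors have $s<P_n(d_0)$, which proves the first assertion. The second follows from the first and Theorem B. ∎
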